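\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\R{\mathbf{R}}
\newcommand\f{\mathfrak{f}}
\newcommand\h{\mathfrak{h}}
\newcommand\LL{\mathcal{L}}
\newcommand\mr{\mathring}
\renewcommand\phi{\varphi}
\DeclareMathOperator\an{\mathbf{an}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\stab{stab}

\begin{document}

\title[Basic forms on Lie algebroids]{Reduction and normal forms for
  symplectic Lie algebroids by way of basic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the Hamiltonian reduction theorem and the
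Darboux-Moser-Weinstein theorem of Lin, Loizides, Sjamaar, and Song.
Both follow from one elementary fact about basic forms, as does their
coisotropic embedding theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we reprove the two main theorems of Lin et
al.~\cite{llss} on symplectic Lie algebroids, the Hamiltonian reduction
theorem and the Darboux-Moser-Weinstein theorem, under their original
hypotheses.  In~\cite{llss} each theorem has its own apparatus.  Here
both come from Proposition~\ref{prop;quotient}, which we prove
directly, and which says that the basic forms of a foliation
subalgebroid are the de Rham complex of a quotient Lie algebroid.

The reduction theorem, Theorem~\ref{thm;reduction}, has antecedents in
the work of Mikami and Weinstein~\cite{mw}, Iglesias et
al.~\cite{immmp}, and Marrero et al.~\cite{mpr}.  Its proof
in~\cite{llss} draws on fibred products of Lie algebroids, a theorem of
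Grabowski and Rotkiewicz~\cite{gr}, the quotient theorem of Higgins and
Mackenzie~\cite{hm}, and restriction to transverse slices.  We keep the
pointwise computation of the null space from~\cite{llss} and use none
of these four tools.  Our construction of the quotient follows an idea
of Zambon and Zhu~\cite[\S\,2]{zz}, without their graded manifolds; see
also Jotz and Ortiz~\cite{jo}.

Our main observation is that the Darboux-Moser-Weinstein theorem,
Theorem~\ref{thm;dmw}, is itself an instance of reduction.  Let
$\omega_0$ and $\omega_1$ be symplectic forms on $A$ that agree over
the base of a subalgebroid, and let $\varrho$ be a deformation
retraction onto that subalgebroid.  The form
\[
\Theta=\pr^*\omega_0+\varrho^*(\omega_1-\omega_0)
\]
on the cylinder $T[0,1]\times A$ is closed, since both terms are
pullbacks of closed forms.  Near the subalgebroid its kernel is a line
bundle.  Each end of the cylinder is isomorphic to the quotient by this
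line bundle, and the ends carry the forms $\omega_0$ and $\omega_1$.
The homotopy operator, the relative Poincar\'e lemma, and the Lie
algebroid isotopies of~\cite{llss} are not needed.  The related proofs
of Klaasse~\cite[\S\,4.3]{kl} and Smilde~\cite[\S\,3.1]{sm}, and for
$A=TM$ those of Meinrenken~\cite{me} and Karshon et al.~\cite{ktz},
also construct a primitive; ours does not.  That transport along
characteristic lines preserves a closed $2$-form goes back to
Poincar\'e and Cartan (see~\cite[\S\,44]{ar}), and the idea of
deforming one form into the other is Moser's~\cite{mo}.  We have not
seen the form $\Theta$ used for this purpose, though for $A=TM$ it may
be folklore.

Section~\ref{sec;quotient} treats quotients.  The two main theorems are
in Sections~\ref{sec;reduction} and~\ref{sec;dmw}, which are
independent of each other.  Section~\ref{sec;coisotropic} is a
supplement, in which we obtain the coisotropic embedding theorem
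of~\cite{llss} without Euler-like sections or a model symplectic form.

\subsection{Notation and terminology}

We follow the notation of~\cite{llss}.  A Lie algebroid $A\to M$ has
anchor $\an$ and de Rham complex
$\Omega_A^\bullet(M)=\Gamma(\Lambda^\bullet A^*)$, with the usual
Cartan calculus of operators $d$, $\iota(\sigma)$, and $\LL(\sigma)$.
We write $\sigma\cdot f$ for the derivative of a function $f$ along
$\an(\sigma)$, and $\stab(A,x)$ for the Lie algebra $\ker(\an_x)$.  For
functions $f$ and $1$-forms $\theta$ we have
\begin{equation}\label{eq;d}
\sigma\cdot f=df(\sigma),\qquad
\theta([\sigma,\tau])=\sigma\cdot\theta(\tau)-\tau\cdot\theta(\sigma)
-d\theta(\sigma,\tau).
\end{equation}
These formulas give the standard dual definition of a Lie
algebroid~\cite{va}: it is a vector bundle $A$ with a derivation $d$ of
$\Gamma(\Lambda^\bullet A^*)$ of degree $1$ and square zero.  A
\emph{morphism} is a bundle map $\phi$ with $\phi^*d=d\phi^*$.  Its
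base map is denoted by~$\mr\phi$.

A closed $2$-form $\omega$ is \emph{presymplectic} if its rank is
constant and \emph{symplectic} if it is nondegenerate.  In the latter
case $\omega^\sharp\colon A^*\to A$ is the inverse of
$a\mapsto\iota(a)\omega$.  The annihilator of a subspace $L$ is
$L^\circ$ and its symplectic orthogonal is
$L^\omega=\omega^\sharp(L^\circ)$.  A leaf space \emph{is a manifold}
if it has a smooth structure for which the quotient map is a
submersion.

\section{Subalgebroids and quotients}\label{sec;quotient}

In this section we construct subalgebroids and quotients from
differential forms.  No symplectic structures are involved.

\subsection{Subalgebroids}

The following is the familiar Frobenius criterion.

\begin{lemma}\label{lem;sub}
Let $A\to M$ be a Lie algebroid, $N$ a closed embedded submanifold of
$M$, and $B$ a subbundle of $A|_N$ with $\an(B)\subseteq TN$.  Suppose
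$B$ is the common kernel in $A|_N$ of a family of forms
$\theta\in\Omega_A^1(M)$ whose differentials vanish on $B$.  Then $B$
is a Lie subalgebroid.
\end{lemma}

\begin{proof}
If $\sigma$, $\tau\in\Gamma(A)$ take values in $B$ along $N$, all three
terms in the expression~\eqref{eq;d} for $\theta([\sigma,\tau])$ vanish
on~$N$.
\end{proof}

\subsection{Quotients}

Let $B\to N$ be a Lie algebroid and $K\to N$ a subalgebroid which is a
\emph{foliation Lie algebroid}, i.e.\ has injective anchor.  The anchor
identifies $K$ with the tangent bundle of a foliation of $N$.  The
\emph{canonical $K$-connection}
$\nabla_\kappa(\tau\bmod K)=[\kappa,\tau]\bmod K$ defines parallel
transport in $B/K$ along paths in the leaves.  A form $\theta$ on $B$
is \emph{basic} if $\iota(\kappa)\theta=0$ and $\iota(\kappa)d\theta=0$
for all $\kappa\in\Gamma(K)$.

\begin{proposition}[quotients]\label{prop;quotient}
Suppose the leaf space $Q$ is a manifold and $\nabla$ has trivial
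holonomy.  Let $C$ be the quotient of $B/K$ by parallel transport.
Then $C$ is a Lie algebroid over $Q$, the projection $q\colon B\to C$
is a fibrewise surjective morphism with kernel $K$, and $q^*$ is an
isomorphism from $\Omega_C^\bullet(Q)$ onto the complex of basic forms.
Every morphism $g\colon B\to A$ with $g(K)=0$ factors uniquely
through~$q$.
\end{proposition}

\begin{proof}
Take a local section $s\colon O\to N$ of the quotient map
$\mr q\colon N\to Q$ and a frame of $B/K$ along $s$.  As the holonomy
is trivial, parallel transport extends it to a frame $e$ over
$\mr q^{-1}(O)$.  This frame is smooth.  Indeed, in a submersion chart
$O'\times Z$ with $Z$ convex, transport along segments of $Z$ solves a
linear differential equation with parameters.  So if $e$ is smooth
along a local section of $O'\times Z\to O'$ defined near $y$, it is
smooth near all of $\{y\}\times Z$.  The points of the leaf
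$\mr q^{-1}(y)$ near which $e$ is smooth therefore form an open and
closed subset containing $s(y)$, which must be the whole leaf.  Two
such frames differ by a smooth matrix function that is constant on
leaves.  Hence they make $C$ a vector bundle over $Q$ with
$\mr q^*C=B/K$, and $q^*$ identifies $\Gamma(\Lambda^\bullet C^*)$ with
the parallel sections of $\Lambda^\bullet(B/K)^*$.

A form $\theta$ on $B$ is a section of $\Lambda^\bullet(B/K)^*$ exactly
when $\iota(\kappa)\theta=0$ for all $\kappa\in\Gamma(K)$, and in that
case
\[\iota(\kappa)d\theta=\LL(\kappa)\theta=\nabla_\kappa\theta.\]
Thus the parallel sections are the basic forms.  Since $d^2=0$, the
differential of a basic form is basic.  So $d$ restricts to a
differential on $\Gamma(\Lambda^\bullet C^*)$, which is to say that $C$
is a Lie algebroid and $q$ is a morphism.

If $g(K)=0$, every form pulled back by $g$ is basic.  In degrees $0$
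and $1$ this says that $g$ is constant on the fibres of the surjective
submersion $q$, so $g=g_C\circ q$ for a unique bundle map $g_C$.  This
map is a morphism because $q^*$ is injective.
\end{proof}

\subsection{Cylinders}

Let $N$ be a subset of a manifold $M$, let $W$ be an open neighbourhood
of $\R\times N$ in $\R\times M$, and let $t\colon W\to\R$ be the first
coordinate.  Suppose given a Lie algebroid $D\to W$ and a section
$\kappa$ such that
\begin{equation}\label{eq;kappa}
\kappa\cdot t=1\quad\text{on $W$},\qquad
\an(\kappa)=\partial_t\quad\text{on $\R\times N$}.
\end{equation}
The \emph{slice} $D_s$ is the kernel of $dt\in\Omega_D^1(W)$ over the
level $t=s$.  It is a subalgebroid by Lemma~\ref{lem;sub}, and we
regard its base as an open subset of~$M$.

\begin{corollary}\label{cor;cylinder}
There are open neighbourhoods $U_0$ and $U_1$ of $N$ and an isomorphism
$\phi\colon D_0|_{U_0}\to D_1|_{U_1}$ with $\mr\phi|_N=\id_N$ and the
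following properties.
\begin{enumerate}
\item\label{it;form}
If $\Theta$ is a closed form on $D$ with $\iota(\kappa)\Theta=0$, then
$\phi^*(\Theta|_{D_1})=\Theta|_{D_0}$.
\item\label{it;section}
If $x\in N$, $\tau\in\Gamma(D)$, and both $\tau\cdot t$ and
$[\kappa,\tau]$ vanish on $\R\times\{x\}$, then
$\phi(\tau(0,x))=\tau(1,x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replace $W$ by the union of those trajectories of $\an(\kappa)$ that
meet both levels $t=0$ and $t=1$.  This set contains $\R\times N$, and
it is open because the domain of a flow is open.  Let $\{j\}\times U_j$
be its level $t=j$, for $j=0$, $1$.  The line bundle $K=\R\kappa$ is a
foliation subalgebroid whose leaves are the trajectories.  These are
intervals, so there is no holonomy.  Flowing to $t=0$ is a submersion
onto the leaf space $Q\cong U_0$, and it restricts to a diffeomorphism
on each $\{j\}\times U_j$.  Since $D_j$ is complementary to $K$, the
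morphism $q$ of Proposition~\ref{prop;quotient} restricts to
isomorphisms $q_j\colon D_j|_{U_j}\to C$.  Put
$\phi=q_1^{-1}\circ q_0$.  In~\eqref{it;form} the form $\Theta$ is
basic, so it is pulled back from $C$.  In~\eqref{it;section} the
section $\tau\bmod K$ is parallel along the leaf $\R\times\{x\}$, so
$q(\tau(0,x))=q(\tau(1,x))$.
\end{proof}

\section{Hamiltonian reduction}

\subsection{Poisson morphisms}

A \emph{Poisson Lie algebroid} is a Lie algebroid $E\to P$ with a
section $\lambda\in\Gamma(\Lambda^2E)$ such that $[\lambda,\lambda]=0$.
Put $\lambda^\sharp\alpha=\lambda(\alpha,{\cdot})$.  To state the
reduction theorem one needs the following result of Mackenzie and
Xu~\cite[\S\,4]{mx}: the bracket
\begin{equation}\label{eq;bracket}
\{\alpha,\beta\}=\iota(\lambda^\sharp\alpha)d\beta
-\iota(\lambda^\sharp\beta)d\alpha+d\bigl(\lambda(\alpha,\beta)\bigr)
\end{equation}
makes $E^*$ a Lie algebroid with anchor ${\an}\circ\lambda^\sharp$, and
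$\lambda^\sharp\colon E^*\to E$ preserves brackets.  In particular, if
$\f$ is a Lie subalgebra of $\stab(E,p)$, then its \emph{stabilizer}
$\stab(E^*,\f)=(\lambda_p^\sharp)^{-1}(\f)$ is a Lie subalgebra of
$\stab(E^*,p)$, with bracket $[\alpha_p,\beta_p]=\{\alpha,\beta\}_p$.

Let $(A\to M,\omega)$ be a symplectic Lie algebroid and
$\mu\colon A\to E$ a morphism.  Put $\gamma=\omega^\sharp\circ\mu^*$,
both on sections and on fibres.  The morphism $\mu$ is \emph{Poisson}
if
\begin{equation}\label{eq;poisson}
\mu_x\circ\gamma_x=\lambda_{\mr\mu(x)}^\sharp
\qquad\text{for all $x\in M$.}
\end{equation}
Then $\iota(\gamma\alpha)\mu^*=\mu^*\iota(\lambda^\sharp\alpha)$, so
the Cartan calculus and $d\omega=0$ give
\[
\iota([\gamma\alpha,\gamma\beta])\omega
=\LL(\gamma\alpha)\mu^*\beta-\iota(\gamma\beta)d\mu^*\alpha
=\mu^*\{\alpha,\beta\}.
\]
Thus $\gamma\colon\Gamma(E^*)\to\Gamma(A)$ preserves brackets.  It is
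called the \emph{Hamiltonian action}.

\subsection{The reduction theorem}\label{sec;reduction}

An \emph{action} of a Lie algebra $\h$ on a Lie algebroid $K$ is a
homomorphism $\h\to\Gamma(K)$.  It is \emph{transitive} if its image
spans every fibre.

\begin{theorem}[Lin et al.~{\cite[Theorem~3.2.1]{llss}}]
\label{thm;reduction}
Let $\mu$ be a Poisson morphism from a symplectic Lie algebroid
$(A\to M,\omega)$ to a Poisson Lie algebroid $(E\to P,\lambda)$, with
Hamiltonian action $\gamma$.  Let $p$ be a regular value of $\mr\mu$,
put $N=\mr\mu^{-1}(p)$, and assume that ${\an}\circ\gamma_x$ is
injective for all $x\in N$.  Let $\f$ be a Lie subalgebra of
$\stab(E,p)$.
\begin{enumerate}
\item\label{it;fibre}
The map $\mu$ is transverse to $\f$, the preimage $B=\mu^{-1}(\f)$ is a
Lie subalgebroid of $A$ over $N$, and $\omega_B=\omega|_B$ is
presymplectic.  Its kernel $K$ is a foliation Lie algebroid.  The
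subspace $\h=(\lambda_p^\sharp)^{-1}(\f)\cap\f^\circ$ is a Lie
subalgebra of $\stab(E^*,\f)$ and acts transitively on $K$
through~$\gamma$.
\item\label{it;descend}
If the leaf space $Q=N/\h$ is a manifold and the canonical
$K$-connection on $B/K$ has trivial holonomy, then $\omega_B$ descends
to a symplectic form $\omega_C$ on the quotient Lie algebroid
$C=(B/K)/\h$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it;fibre}~Since $\f$ is a Lie subalgebra on which the anchor
vanishes, \eqref{eq;d} shows that for $\alpha\in\Omega_E^1(P)$
\begin{equation}\label{eq;f}
\alpha|_\f=0\quad\Longrightarrow\quad d\alpha|_\f=0.
\end{equation}

Let $x\in N$.  As $\gamma_x=\omega_x^\sharp\circ\mu_x^*$ is injective,
$\mu_x$ is surjective.  So is $T_x\mr\mu$, and therefore $\mu$ is a
submersion at all points of $A|_N$.  Hence $\mu$ is transverse to $\f$,
and $B$ is a subbundle, being the kernel of the fibrewise surjective
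map $A|_N\to E_p/\f$.  From $T\mr\mu\circ{\an}={\an}\circ\mu$ we get
$\an(B)\subseteq TN$.  The forms $\mu^*\alpha$ with $\alpha|_\f=0$ cut
out $B$, so $B$ is a subalgebroid by~\eqref{eq;f} and
Lemma~\ref{lem;sub}.  It follows that $\omega_B$ is closed.

We have $B_x^\circ=\mu_x^*(\f^\circ)$, i.e.\
$B_x^\omega=\gamma_x(\f^\circ)$.  By~\eqref{eq;poisson}, a vector
$\gamma_x(\xi)$ lies in $B_x$ if and only if
$\lambda_p^\sharp(\xi)\in\f$.  Hence
\[K_x=B_x\cap B_x^\omega=\gamma_x(\h).\]
Since ${\an}\circ\gamma_x$ is injective, $K$ has constant rank and the
anchor is injective on~$K$.

Let $\alpha$, $\beta$ be $1$-forms with $\alpha_p$, $\beta_p\in\h$.
The first two terms of~\eqref{eq;bracket} vanish on $\f$
by~\eqref{eq;f}, and the third does because $\an(\f)=0$.  So $\h$ is a
subalgebra of $\stab(E^*,\f)$.  Since $\gamma$ preserves brackets,
$\alpha_p\mapsto\gamma(\alpha)|_N$ is a homomorphism $\h\to\Gamma(B)$.
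Its image spans $K$, so $K$ is a subalgebroid on which $\h$ acts
transitively.

\eqref{it;descend}~An element $\xi\in\h$ acts on $B/K$ by
$\nabla_{\gamma(\xi)}$, so $(B/K)/\h$ is the Lie algebroid $C$ of
Proposition~\ref{prop;quotient}.  The form $\omega_B$ is closed and has
kernel $K$, so it is basic.  Hence $\omega_B=q^*\omega_C$ for a unique
closed form $\omega_C$, which is nondegenerate because
$\ker(q)=K=\ker(\omega_B)$.
\end{proof}

\begin{remark}
The proof uses only that $\mu_x^*$ is injective on $\f^\circ$ and that
${\an}\circ\gamma_x$ is injective on $\h$, so the freeness hypothesis
can be weakened to these two conditions.
\end{remark}

\section{Normal forms}

\subsection{The Darboux-Moser-Weinstein theorem}\label{sec;dmw}

We use the same notion of retraction as~\cite[\S\,4.1]{llss}.

\begin{definition}
Let $B\to N$ be a Lie subalgebroid of $A\to M$.  A \emph{deformation
retraction} of $A$ onto $B$ is a morphism
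$\varrho\colon T[0,1]\times A\to A$ such that $\varrho_1=\id_A$,
$\varrho_0(A)=B$, and $\varrho(u,b)=b$ for all $u\in T[0,1]$ and
$b\in B$.  Here $\varrho_t(a)=\varrho(0_t,a)$.
\end{definition}

Taking $b=0$ we see that $\mr\varrho_t|_N=\id_N$ and that
$\varrho(\partial_t)$ vanishes on $[0,1]\times N$.  The next result
takes the place of Moser's trick.

\begin{proposition}\label{prop;moser}
Let $\varrho$ be a deformation retraction of $A\to M$ onto $B\to N$.
Let $\omega_0$, $\omega_1$ be closed $2$-forms on $A$ whose difference
$\delta=\omega_1-\omega_0$ restricts to zero on $B$.  Suppose
$\omega_t=\omega_0+\varrho_t^*\delta$ is nondegenerate at all points of
$N$ for $0\le t\le1$.  Then there are open neighbourhoods $U_0$, $U_1$
of $N$ and an isomorphism $\phi\colon A|_{U_0}\to A|_{U_1}$ with
$\phi^*\omega_1=\omega_0$ and $\phi|_B=\id_B$.  Moreover, $\phi$ is the
identity on $A_x$ for each $x\in N$ with $\delta_x=0$.
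\end{proposition}

\begin{proof}
The notation $\omega_t$ is consistent at $t=0$ and $t=1$, because
$\varrho_0(A)=B$ and $\varrho_1=\id_A$.  Reparametrizing by a smooth
map $\R\to[0,1]$ that fixes $0$ and $1$, we may assume that $\varrho$
is defined on $D=T\R\times A$.  Let $\pr\colon D\to A$ be the
projection.  The form
\[\Theta=\pr^*\omega_0+\varrho^*\delta\]
is closed and restricts to $\omega_t$ on the slice $D_t=A$.  Let
$W\supseteq\R\times N$ be the open set of all $(t,x)$ where
$\omega_{t,x}$ is nondegenerate.  For $(t,x)\in W$ define
$\sigma(t,x)\in A_x$ by
\begin{equation}\label{eq;sigma}
\omega_t(\sigma,a)=-\delta\bigl(\varrho(\partial_t),\varrho_t(a)\bigr)
\qquad\text{for all $a\in A_x$.}
\end{equation}
This says that $\kappa=\partial_t+\sigma$ satisfies
$\Theta(\kappa,a)=0$.  Since also $\Theta(\kappa,\kappa)=0$, we have
$\iota(\kappa)\Theta=0$.  On $\R\times N$ we have
$\varrho(\partial_t)=0$, hence $\sigma=0$, so~\eqref{eq;kappa} holds.
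Corollary~\ref{cor;cylinder} now gives an isomorphism $\phi$ with
$\phi^*\omega_1=\omega_0$.

Let $x\in N$ and write $\sigma=\sum_if_ie_i$ in a frame $(e_i)$ of $A$
near $x$.  The functions $f_i$ vanish on $\R\times N$, so for a
$t$-independent section $\tau\in\Gamma(A)$ we have
\[
[\kappa,\tau]=-\sum_i(\tau\cdot f_i)e_i\qquad\text{on $\R\times\{x\}$.}
\]
This is zero if $\tau(x)\in B_x$, for then $\an(\tau(x))$ is tangent to
$N$.  If $\delta_x=0$ it is zero for every $\tau$.  Indeed, both
factors $\delta\circ\mr\varrho$ and $\varrho(\partial_t)$ on the right
of~\eqref{eq;sigma} then vanish on $\R\times\{x\}$, so the $f_i$ vanish
there to second order.  In either case $\phi(\tau(x))=\tau(x)$ by
Corollary~\ref{cor;cylinder}\eqref{it;section}.
\end{proof}

\begin{theorem}[Lin et al.~{\cite[Theorem~4.3.3]{llss}}]
\label{thm;dmw}
Let $B\to N$ be a Lie subalgebroid of $A\to M$, and suppose $N$ has a
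neighbourhood $U$ such that $A|_U$ deformation retracts onto $B$.  If
two symplectic forms $\omega_0$ and $\omega_1$ on $A$ are equal at
every point of $N$, then there are open neighbourhoods $U_0$, $U_1$ of
$N$ and a Lie algebroid isomorphism $\phi\colon A|_{U_0}\to A|_{U_1}$
with $\phi^*\omega_1=\omega_0$, $\mr\phi|_N=\id_N$, and
$\phi|_{A_x}=\id_{A_x}$ for all $x\in N$.
\end{theorem}

\begin{proof}
For $x\in N$ we have $\delta_x=0$ and $\mr\varrho_t(x)=x$, so
$\omega_{t,x}=\omega_{0,x}$ is nondegenerate.  Apply
Proposition~\ref{prop;moser} to~$A|_U$.
\end{proof}

\subsection{Coisotropic embeddings}\label{sec;coisotropic}

A map $F\colon P\to M$ is \emph{transverse} to $A\to M$ if
$TF(T_pP)+\an(A_{F(p)})=T_{F(p)}M$ for all $p\in P$.  The
\emph{pullback} $F^!A=TP\times_{TM}A$ is then a Lie algebroid over $P$,
namely a subalgebroid of $TP\times A$; see~\cite{hm}.  For the
inclusion $i$ of a transverse submanifold $N$ we have
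$i^!A=\an^{-1}(TN)$.  If $A$ is symplectic, $N$ is called
\emph{coisotropic} when $(i^!A)^\omega\subseteq i^!A$.

The next lemma is the splitting theorem of Dufour, Fernandes, and
Weinstein, in the form given by Bursztyn et
al.~\cite[Theorem~4.1]{blm}.  We deduce it from
Corollary~\ref{cor;cylinder}.  The idea of using transport along a
homotopy for this purpose is Frejlich's~\cite{fr}.

\begin{lemma}\label{lem;split}
Let $i\colon N\to M$ be an embedding transverse to $A$, with normal
bundle $\pi\colon V\to N$, and let $B=i^!A$.  Then $\pi^!B$ and $A$ are
isomorphic near $N$ by an isomorphism which is the identity on~$B$.
\end{lemma}

\begin{proof}
Passing to a tubular neighbourhood we may assume $M=V$.  Define
$m\colon\R\times V\to V$ by $m(t,v)=m_t(v)=tv$.  Each $m_t$ is
transverse to $A$, since $m_0=i\circ\pi$ and the others are
diffeomorphisms.  So $D=m^!A$ is a Lie algebroid, with slices
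$D_0=\pi^!B$ and $D_1=A$.  It contains $T\R\times B$ as a subalgebroid
over $\R\times N$.  Extend the section $\partial_t$ of this
subalgebroid to a section $\kappa'$ of $D$, and put
$\kappa=\kappa'/(\kappa'\cdot t)$ on the set $W$ where
$\kappa'\cdot t\ne0$.  Then~\eqref{eq;kappa} holds.  If
$\tau\in\Gamma(D)$ extends a $t$-independent section of $B$, then
$\tau\cdot t$ and $[\kappa,\tau]$ vanish on $\R\times N$.  Now apply
Corollary~\ref{cor;cylinder}.
\end{proof}

\begin{theorem}[Lin et al.~{\cite[Theorem~4.4.1]{llss}}]
Let $(B\to N,\omega_B)$ be a presymplectic Lie algebroid.  For $j=0$,
$1$ let $(A_j\to M_j,\omega_j)$ be a symplectic Lie algebroid and
$i_j\colon N\to M_j$ a transverse coisotropic embedding, with an
identification $i_j^!A_j\cong B$ under which $\omega_j|_B=\omega_B$.
Then there are open neighbourhoods $U_j$ of $N$ in $M_j$ and an
isomorphism $\phi\colon A_0|_{U_0}\to A_1|_{U_1}$ with $\phi|_B=\id_B$
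and $\phi^*\omega_1=\omega_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem;split} we may take $A_j$ to be the pullback of $B$ to
a neighbourhood of the zero section of a vector bundle $V_j\to N$.
Then $A_j|_N=B\oplus V_j$.  Let $K=\ker(\omega_B)$.  Coisotropy gives
$K^{\omega_j}=B$, so $v\mapsto\omega_j(v,{\cdot})|_K$ is an isomorphism
$V_j\cong K^*$.  Using these isomorphisms we regard $\omega_0$ and
$\omega_1$ as forms on one Lie algebroid $A$, the pullback of $B$ to a
fibrewise star-shaped neighbourhood of $N$ in $K^*$.  They agree on
$B\times B$ and on $A|_N\times K$.

Scalar multiplication $m$ on $K^*$ defines a deformation retraction
$\varrho(u,(w,b))=(Tm(u,w),b)$ of $A\subseteq TK^*\times B$ onto $B$.
Since $\varrho_t$ fixes $B$, the form
$\omega_t=\omega_0+\varrho_t^*(\omega_1-\omega_0)$ also agrees with
$\omega_0$ on $B\times B$ and on $A|_N\times K$.  Suppose $a\in A|_N$
and $\iota(a)\omega_t=0$.  Pairing with $K$ gives $a\in B$, and then
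pairing with $B$ gives $a\in K$.  Hence
$\iota(a)\omega_0=\iota(a)\omega_t=0$, so $a=0$.  Thus
Proposition~\ref{prop;moser} applies.
\end{proof}

\end{document}
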